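\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\G}{\mathbf{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[An elementary proof of the generalized Kazhdan theorem]
{An elementary proof of the generalized Kazhdan theorem for Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baik, Shokrieh and Wu showed that canonical forms converge uniformly along
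every tower of finite Galois covers of a compact Riemann surface, whether or
not the limiting cover is simply connected. We give a short, direct proof. It
rests on the inequalities of Poincar\'e and Bessel and on a cutoff function.
It uses no $L^2$-Betti numbers, von Neumann algebras, index theory or spectral
theory, and it does not require the total mass of the limiting form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
An orthonormal basis $\{\varphi_j\}$ of the square-integrable holomorphic
$1$-forms on a Riemann surface determines its \emph{canonical form}
$\frac i2\sum_j\varphi_j\wedge\bar\varphi_j$, also called the Arakelov or
Bergman kernel form. The canonical form of a Galois cover descends to the
base. Kazhdan \cite{Kaz} found that, along a tower of finite Galois covers of
a compact hyperbolic surface converging to the universal cover, these forms
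tend to a multiple of the hyperbolic area form; see \cite{Rho} and
\cite[Appendix]{McM} for proofs. Baik, Shokrieh and Wu \cite{BSW} extended
this to an arbitrary limiting cover, where no explicit formula for the limit
is available.

\subsection{Our results}
We give a new proof of their main theorem \cite[Theorems A and 5.4]{BSW}.

\medskip
\noindent\textbf{Theorem A (Baik--Shokrieh--Wu).}
Let $S$ be a compact connected Riemann surface of genus $g\ge1$, and let
$\{S_n\to S\}$ be a tower of finite Galois covers whose limit is an infinite
Galois cover $S'\to S$. Viewed on $S$, the canonical forms of the $S_n$
converge uniformly to the canonical form of $S'$.

\medskip
This is Theorem~\ref{thm:main} below. The idea is as follows. On any surface
$X$, the density of the canonical form at a point equals
\[
\inf\{\|\alpha-\partial u\|^2 : u\in C_c^\infty(X)\},
\]
where $\alpha$ is a fixed $1$-form supported near that point. So it is enough
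to move near-minimizers between $S'$ and $S_n$. A compactly supported function
on $S'$ can be copied to $S_n$ for large $n$. A function on $S_n$ has to be cut
off before it can be copied to $S'$, and this costs little if its $L^2$ norm
is bounded independently of $n$. To get such a bound, we tile $S_n$ by copies
of a fundamental polygon of a fixed level $S_m$ and require mean zero on each
tile. There are far fewer tiles than deck transformations. Hence, for some
translate of $\alpha$, these constraints raise the infimum by less than
$1/\deg(S_m\to S)$.

The total mass of the limit is then a by-product (Corollary~\ref{cor:GB}).

\medskip
\noindent\textbf{Corollary B.}
The limiting form in Theorem~A has integral $g-1$ over $S$.

\medskip
In \cite[Theorem B]{BSW} this formula is also obtained for infinite Galois
covers that are not limits of towers. Such covers do not occur in Theorem~A,
and we do not treat them.

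\subsection{Related work and directions}
The earlier proofs known to us that cover all of Theorem~A combine an upper
bound for the canonical forms with the convergence of their total masses. In
\cite{BSW} the second step uses von Neumann dimension, Dodziuk's $L^2$
Hodge--de Rham theorem \cite{Dod} and L\"uck's approximation theorem
\cite{Luck}. Yoo and Yum \cite{YY} use the same tools to extend the theorem to
compact K\"ahler manifolds. The reduction to the convergence of normalized
Betti numbers appears in Chen--Fu \cite{CF}. Our proof works at one point at a
time and has no such step.

The closest argument to ours is that of Chen \cite[Theorem 1.2 and \S5]{Chen},
who compares Bergman kernels of surfaces by means of a cutoff and a Poincar\'e
inequality. He assumes a lower bound on the first positive eigenvalue of the
Laplacian, as does Donnelly \cite{Don} in a heat kernel approach. Our
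contribution is Proposition~\ref{prop:key}, which makes such an assumption
unnecessary.

The separate ingredients are classical. The upper bound on the forms is the
pointwise version of Kazhdan's inequality (see \cite[\S2]{CF}), and
Proposition~\ref{prop:formula} is the dual of the usual extremal property of
the Bergman kernel. Imposing mean zero on tiles is Neumann bracketing
\cite[Chapter VI]{CH}. Averaging a projection over the deck group is the
finite-dimensional form of the trace used in \cite{Luck,BSW}. Our approach was
also suggested by the counting argument that identifies the local limit of
uniform spanning trees with the wired spanning forest \cite[\S7]{AL}.

We rely on the fact that in complex dimension one the competitors $u$ are
functions. We do not know whether the theorem of \cite{YY} has an equally
elementary proof.

\subsection{Structure of the paper}
Section~\ref{sec:not} fixes notation, and \S\ref{sec:can} expresses the
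canonical form as an infimum. In \S\ref{sec:poincare} we construct
near-minimizers of bounded norm. Theorem~A and Corollary~B are deduced in
\S\ref{sec:main}.

\section{Notation and background}\label{sec:not}

\subsection{Square-integrable forms}
Surfaces are connected, covers are unramified, and functions are
complex-valued. For a Riemann surface $X$, let $L^2_{1,0}(X)$ be the Hilbert
space of square-integrable $(1,0)$-forms, with
\[
\langle\alpha,\beta\rangle=\frac i2\int_X\alpha\wedge\bar\beta ,
\]
and let $\Hol(X)$ be the subspace of holomorphic forms. If $u$ is smooth and
compactly supported in a chart $z=x+iy$, then
$\langle a\,dz,\partial u\rangle=\int a\,\partial_{\bar z}\bar u\,dx\,dy$.
Weyl's lemma says that weak solutions of $\partial_{\bar z}a=0$ are
holomorphic. With a partition of unity, this gives
\begin{equation}\label{eq:weyl}
\Hol(X)=\bigl(\partial C_c^\infty(X)\bigr)^\perp .
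\end{equation}

Given a conformal metric with area form $dA$, we put $\|f\|^2=\int_X|f|^2dA$
for functions $f$. In a chart,
$|\nabla f|^2dA=2(|f_z|^2+|f_{\bar z}|^2)\,dx\,dy$ and
$df\wedge d\bar f=(|f_z|^2-|f_{\bar z}|^2)\,dz\wedge d\bar z$. The latter form
is exact, so Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_X|\nabla f|^2\,dA=4\|\partial f\|^2
\qquad\text{for $X$ compact and } f\in C^\infty(X).
\end{equation}

\subsection{Towers of covers}
From now on $S$, $S_n$ and $S'$ are as in Theorem~A. That is, the $\pi_1(S_n)$
form a decreasing sequence of normal subgroups of $\pi_1(S)$, of finite index
$d_n$, whose intersection $\pi_1(S')$ has infinite index. In particular
$d_n\to\infty$. Give $S$ a flat or hyperbolic conformal metric, and lift it to
all covers. We need two standard facts.

\begin{itemize}
\item[(T1)] \emph{If $V\subset S'$ is open and relatively compact, then
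$S'\to S_n$ embeds $V$ for all large $n$.}
Indeed, only finitely many deck transformations $\gamma\ne1$ of $S'\to S$
satisfy $\gamma V\cap V\neq\emptyset$, and for large $n$ none of them lies in
$\pi_1(S_n)/\pi_1(S')$.

\item[(T2)] \emph{If $K\subset S'$ is compact and $\varepsilon>0$, there is
$\chi\in C_c^\infty(S')$ with $0\le\chi\le1$, $\chi|_K=1$ and
$|\nabla\chi|\le\varepsilon$.}
Since $S'$ is complete, one obtains $\chi$ by smoothing a slowly decreasing
function of the distance to $K$.
\end{itemize}

We say that $(1,1)$-forms on $S$ \emph{converge uniformly} if their quotients
by $dA$ do. Equivalently, their local densities converge uniformly on each of
finitely many compact subsets of charts that cover $S$.

\section{Canonical forms}\label{sec:can}

\begin{Definition}
The \emph{canonical form} of a Riemann surface $X$ is
$\eta_X=\frac i2\sum_j\varphi_j\wedge\bar\varphi_j$, where $\{\varphi_j\}$ is
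an orthonormal basis of $\Hol(X)$.
\end{Definition}

By a \emph{coordinate disk} we mean a chart $(U,z)$ with $z(U)=\{|z|<3\}$. If
$\varphi_j=a_j(z)\,dz$ on $U$, then $\eta_X=\rho_X\,dx\wedge dy$ there, with
$\rho_X=\sum_j|a_j|^2$. Let $D\subset\CC$ be the closed unit disk. For $w\in D$
define $\tau_w\in L^2_{1,0}(X)$ by
\[
\tau_w=\frac{dz}{\pi}\quad\text{on }\{|z-w|\le1\}\subset U,
\qquad \tau_w=0\quad\text{elsewhere.}
\]
Note that $\|\tau_w\|^2=1/\pi<1$.

\begin{Proposition}\label{prop:formula}
Let $(U,z)$ be a coordinate disk in a Riemann surface $X$.
\begin{itemize}
\item[(a)] Let $P_X$ be the orthogonal projection onto $\Hol(X)$. For $w\in D$,
\begin{equation}\label{eq:inf}
\rho_X(w)=\|P_X\tau_w\|^2=\inf_{u\in C_c^\infty(X)}\|\tau_w-\partial u\|^2 .
\end{equation}
\item[(b)] On $D$, the function $\rho_X$ is bounded by $1$ and has a modulus
of continuity that does not depend on $X$.
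\end{itemize}
\end{Proposition}

\begin{proof}
(a) By the mean value property, $\langle\varphi_j,\tau_w\rangle=a_j(w)$. So the
first equality is Parseval's identity. The second follows from
\eqref{eq:weyl}.

(b) By (a), $\rho_X(w)\le1$ and
$|\rho_X(w)-\rho_X(w')|\le2\|\tau_w-\tau_{w'}\|$. Here
$\pi^2\|\tau_w-\tau_{w'}\|^2$ is the area of the symmetric difference of the
unit disks centered at $w$ and $w'$, which tends to $0$ with $|w-w'|$.
\end{proof}

\begin{Remark}
By (a), $\eta_X$ does not depend on the basis, so automorphisms of $X$
preserve it. The canonical forms of $S_n$ and $S'$ are therefore pullbacks of
forms on $S$, which we call $\eta_n$ and $\eta_\infty$.
\end{Remark}

\section{A variant of Poincar\'e's inequality}\label{sec:poincare}

\subsection{Mean zero on tiles}
Let $F$ be a compact convex polygon in the Euclidean or hyperbolic plane. The
classical Poincar\'e inequality provides a constant $c_F$ such that, for every
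smooth function $f$ on $F$,
\begin{equation}\label{eq:poincare}
\min_{a\in\CC}\int_F|f-a|^2\,dA\le c_F\int_F|\nabla f|^2\,dA .
\end{equation}
The minimum is attained when $a$ is the mean of $f$. See \cite[(7.45)]{GT} for
the Euclidean case. The hyperbolic case follows, because in the Klein model $F$
is a Euclidean convex polygon on which the two metrics are comparable.

\begin{Lemma}\label{lem:tiles}
For each $m$ there is a constant $C_m$ with the following property. For every
$n\ge m$ there is a linear subspace $W\subset C^\infty(S_n)$, of codimension at
most $d_n/d_m$, such that $\|f\|\le C_m\|\partial f\|$ for all $f\in W$.
\end{Lemma}

\begin{proof}
Let $F$ be a Dirichlet fundamental polygon for $S_m$ in its universal cover; it
is compact and convex. Since $S_n\to S_m$ has degree $d_n/d_m$, the surface
$S_n$ is tiled by $d_n/d_m$ copies of $F$. Let $W$ consist of the functions
with integral zero on every tile. For $f\in W$, summing \eqref{eq:poincare}
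over the tiles and using \eqref{eq:stokes} gives
$\|f\|^2\le4c_F\|\partial f\|^2$.
\end{proof}

\subsection{Near-minimizers of bounded norm}\label{sec:near}
Fix a coordinate disk $(U,z)$ in $S$. Lift it to $S'$ and project the lift to
each $S_n$. This gives a coordinate disk in each of these surfaces, and
$\rho_n=\rho_{S_n}$ and $\rho_\infty=\rho_{S'}$ are the densities of $\eta_n$
and $\eta_\infty$ on $U$. Fix also $w\in D$. Write $\alpha_n$ for the form
$\tau_w$ on $S_n$, and $\alpha$ for the form $\tau_w$ on $S'$.

\begin{Proposition}\label{prop:key}
For all $n\ge m$ there is $f\in C^\infty(S_n)$ with
\[
\|\alpha_n-\partial f\|^2\le\rho_n(w)+\frac1{d_m}
\qquad\text{and}\qquad \|f\|\le3C_m .
\]
\end{Proposition}

\begin{proof}
Take $W$ from Lemma~\ref{lem:tiles}. By \eqref{eq:weyl}, $\Hol(S_n)$ is cut out
of $(\partial W)^\perp$ by at most $d_n/d_m$ linear equations. So there is an
orthogonal decomposition
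\begin{equation}\label{eq:decomp}
(\partial W)^\perp=\Hol(S_n)\oplus\CC e_1\oplus\dots\oplus\CC e_k,
\qquad \|e_j\|=1,\quad k\le d_n/d_m .
\end{equation}

Let $\G_n$ be the deck group of $S_n\to S$. It has order $d_n$ because the
cover is Galois. The forms $\gamma^*\alpha_n$, for $\gamma\in\G_n$, have norm
$\pi^{-1/2}$. They are supported on distinct sheets over $U$, so they are
orthogonal. Bessel's inequality, applied to each $e_j$, gives
\[
\sum_{\gamma\in\G_n}\sum_{j=1}^k|\langle\gamma^*\alpha_n,e_j\rangle|^2
\le\frac k\pi<\frac{d_n}{d_m}.
\]
Hence some translate $\beta=\gamma^*\alpha_n$ satisfies
$\sum_j|\langle\beta,e_j\rangle|^2<1/d_m$.

As $\gamma^*$ is unitary and preserves $\Hol(S_n)$, we have
$\|P_{S_n}\beta\|^2=\rho_n(w)$ by \eqref{eq:inf}. Now \eqref{eq:decomp} yields
\[
\dist(\beta,\partial W)^2
=\|P_{S_n}\beta\|^2+\sum_{j=1}^k|\langle\beta,e_j\rangle|^2
<\rho_n(w)+\frac1{d_m}.
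\]
Choose $h\in W$ with $\|\beta-\partial h\|^2<\rho_n(w)+1/d_m$. The right side
is at most $2$, so $\|\partial h\|\le\|\beta\|+\sqrt2<3$, and therefore
$\|h\|\le3C_m$. Take $f=h\circ\gamma^{-1}$.
\end{proof}

\section{The generalized Kazhdan theorem}\label{sec:main}

\subsection{Convergence of canonical forms}

\begin{Theorem}\label{thm:main}
Let $S$ be a compact Riemann surface of genus $g\ge1$, let $S'\to S$ be an
infinite Galois cover, and let $\{S_n\to S\}$ be a tower of finite Galois
covers with $\bigcap_n\pi_1(S_n)=\pi_1(S')$. Then $\eta_n\to\eta_\infty$
uniformly on $S$.
\end{Theorem}

\begin{proof}
Keep the notation of \S\ref{sec:near}. Finitely many sets of the form
$z^{-1}(D)$ cover $S$, and the $\rho_n$ are equicontinuous on $D$ by
Proposition~\ref{prop:formula}(b). So it suffices to show that
$\rho_n(w)\to\rho_\infty(w)$ for each $w\in D$.

\smallskip
\noindent\emph{Upper bound.}
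Let $u\in C_c^\infty(S')$. By (T1), a neighborhood of $\supp u\cup\supp\alpha$
embeds in $S_n$ for large $n$, and the embedding carries $\alpha$ to
$\alpha_n$. Extended by zero, $u$ is then a competitor in \eqref{eq:inf} on
$S_n$, so $\rho_n(w)\le\|\alpha-\partial u\|^2$. Letting $n\to\infty$ and then
taking the infimum over $u$, we get
\[
\limsup_{n\to\infty}\rho_n(w)\le\rho_\infty(w).
\]

\noindent\emph{Lower bound.}
Fix $m$ and $\varepsilon>0$, and take $\chi$ as in (T2) with $K=\supp\alpha$.
For all large $n\ge m$, (T1) identifies a neighborhood $V$ of $\supp\chi$ with
an open subset of $S_n$, and $\alpha$ with $\alpha_n$. Let $f\in C^\infty(S_n)$
be given by Proposition~\ref{prop:key}. Then $\chi f$ has compact support in
$V$, so we may regard it as an element of $C_c^\infty(S')$. Since
$\chi\alpha=\alpha$,
\[
\alpha-\partial(\chi f)=\chi\,(\alpha_n-\partial f)-f\,\partial\chi .
\]
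Applying \eqref{eq:inf} on $S'$, we find
\[
\sqrt{\rho_\infty(w)}
\le\|\alpha_n-\partial f\|+\varepsilon\|f\|
\le\sqrt{\rho_n(w)+1/d_m}+3C_m\varepsilon .
\]
Let $n\to\infty$, then $\varepsilon\to0$, and finally $m\to\infty$. As
$d_m\to\infty$, this gives
\[
\rho_\infty(w)\le\liminf_{n\to\infty}\rho_n(w). \qedhere
\]
\end{proof}

\begin{Remark}
The averaging in Proposition~\ref{prop:key} depends on the covers being Galois.
Without that hypothesis, convergence can fail; see Ohsawa \cite{Ohs}.
\end{Remark}

\subsection{Canonical measures and the Gauss--Bonnet type formula}

\begin{Corollary}\label{cor:GB}
In the setting of Theorem~\ref{thm:main}, $\int_A\eta_n\to\int_A\eta_\infty$
for every Borel set $A\subseteq S$, and $\int_S\eta_\infty=g-1$.
\end{Corollary}

\begin{proof}
The first claim follows from uniform convergence. By Riemann--Hurwitz, $S_n$
has genus $d_n(g-1)+1$. Hence
$\int_S\eta_n=\dim\Hol(S_n)/d_n=g-1+1/d_n$, which tends to $g-1$.
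\end{proof}

\end{document}
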